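\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\DS}{\textsc{DS}}
\newcommand{\CDS}{\textsc{CDS}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ch}{\mathcal{C}_h}

\title{An elementary linear kernel for (connected) Dominating Set\\
on graphs with an excluded topological minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Fomin, Lokshtanov, Saurabh and Thilikos
that \textsc{Dominating Set} and \textsc{Connected Dominating Set} have linear
kernels on $H$-topological-minor-free graphs. One explicit vertex deletion rule
handles both problems. In cubic time it turns a graph $G$ into an induced
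subgraph on $\cO(\gamma(G))$ vertices that has the same domination number
$\gamma(G)$ and the same connected domination number. The proof has two parts.
\begin{itemize}
\item If $G$ is much larger than $\gamma(G)$, a greedy procedure finds many
disjoint, similar balls that are all dominated by the same set of fewer than
$|V(H)|$ vertices.
\item An exchange argument shows that the centre of one of these balls can be
deleted.
\end{itemize}
The only result used without proof is the classical fact that large average
degree forces a subdivision of a large clique.
\end{abstract}

\section{Introduction}

A \emph{kernel} for a parameterized problem is a polynomial time algorithm that
replaces an instance by an equivalent one whose size is bounded in terms of the
parameter $k$. It is \emph{linear} when the bound is $\cO(k)$. Many techniques
for obtaining kernels on sparse graphs were first developed for
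\textsc{Dominating Set} (\DS), which asks for at most $k$ vertices such that
every other vertex is adjacent to one of them. In \textsc{Connected Dominating
Set} (\CDS) these vertices must also induce a connected subgraph.

Alber, Fellows and Niedermeier~\cite{AFN} found a linear kernel for \DS\ on
planar graphs. Linear kernels for both problems followed on graphs of bounded
genus~\cite{Meta} and on apex-minor-free graphs~\cite{Bidim}. For graphs
excluding a fixed graph $H$ as a topological minor, Alon and Gutner~\cite{AG}
gave a polynomial kernel for \DS, and Fomin, Lokshtanov, Saurabh and
Thilikos~\cite{FLST} proved that both problems have linear kernels. The proof
in~\cite{FLST} relies on the structure theorems of Robertson and Seymour and of
Grohe and Marx, on bidimensionality, and on protrusion replacement. It shows
that the algorithms exist, but does not construct them.

For \DS\ a simpler route is known. Drange et al.~\cite{Drange} obtained a linear
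kernel on every class of bounded expansion. They combine Dvo\v{r}\'ak's
approximation algorithm~\cite{Dvorak}, which rests on weak colouring numbers,
with a closure lemma and a bound on neighbourhood complexity, and they reduce
the dominated and the dominating vertices in separate phases. Einarson and
Reidl~\cite{ER} streamlined this method around a structure called a \emph{water
lily}, using also uniform quasi-wideness. These results do not cover \CDS, which
has no polynomial kernel on some class of bounded expansion unless
$\mathsf{NP}\subseteq\mathsf{coNP/poly}$~\cite{Drange}. In that generality one
has to settle for lossy kernels~\cite{Eiben}. To our knowledge, \cite{FLST}
remains the only proof of a linear kernel for \CDS\ under an arbitrary excluded
topological minor. Its authors asked whether combinatorial methods can give an
explicit one.

In this paper we give such a kernel, by an argument that treats \DS\ and \CDS\
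together. It needs no structure theorem, treewidth or protrusions. It also
dispenses with the approximation algorithm, colouring numbers, closure lemma and
quasi-wideness used in~\cite{Drange,ER}. The algorithm has a single reduction
rule, which deletes a vertex and does not depend on $k$.

\paragraph{Overview of the main ideas.}
Let $h=|V(H)|$. Suppose that after removing a set $Y$ of vertices we see many
disjoint balls of radius about $r$. Suppose also that they all have the same
neighbourhood $A$ in $Y$ and are dominated by $A$. The set $A$ extends to a
connected set of fewer than $3|A|$ vertices, and this set can do the job of all
solution vertices in the interiors of the balls. So an optimal solution has
fewer than $3|A|$ vertices there. This has two consequences. First, the interior
of some ball contains no solution vertex and is dominated from $A$. If the balls
are similar, the same vertices of $A$ dominate the interiors of the others.
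Second, if $r\ge 3|A|$, a piece of the solution through the centre of a ball is
too small to reach its rim, and can be moved to another ball. Hence the centre
can be deleted.

The radius must therefore be large compared with $|A|$, although $A$ is the
neighbourhood of a ball of that radius. The excluded topological minor breaks
this circularity: few disjoint connected sets can have $h$ neighbours in $Y$,
\emph{whatever their radius}. So we may assume $|A|<h$ and take $r=3h$.

To find the balls we start from $Y=\emptyset$ and pack balls greedily. If the
packing does not contain what we want, we add $\cO(|Y|+\gamma(G))$ vertices to
$Y$ and try again. A lexicographic potential shows that $Y=V(G)$ after a
constant number of failures, and then $G$ has only $\cO(\gamma(G))$ vertices.

Several of these ideas come from earlier work. Our configuration is a variant of
the water lily of~\cite{ER}. Trading solution vertices in scattered balls for a
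small separator goes back to Dawar and Kreutzer~\cite{DK} and is central
in~\cite{Drange}. The plan of enlarging a deleted set in rounds until a large
scattered set appears is from~\cite{Drange}, and our Step~2 below is a one-pass
substitute for their closure. Replacing a small piece of a connected solution by
a representative with the same attachments is part of the rule that
Fomin et al.~\cite{FLST} apply to the apices of a torso. The counting argument
of Lemma~\ref{lem:count} is due to Langer et al.~\cite{Langer}, see
also~\cite{Kim}. Separators whose size is independent of the radius are familiar
from almost wide classes~\cite{NO}. What we add is the observation that such a
bound lets a lily preserve connected domination exactly, together with a direct
way of finding the lily.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and proves two known lemmas.
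Section~\ref{sec:lily} defines lilies and shows how to find one.
Section~\ref{sec:kernel} contains the kernel and the proof that its rule is
safe. Section~\ref{sec:concl} lists two questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $n=|V(G)|$. For $S\subseteq V(G)$, the set
$N[S]$ consists of $S$ and all neighbours of its vertices, and $S$
\emph{dominates} every subset of $N[S]$. A vertex set is \emph{connected} if it
is nonempty and induces a connected subgraph. For disjoint sets $Y$ and $K$, we
write $N_Y(K)$ for the set of vertices of $Y$ that have a neighbour in $K$.

\paragraph{Topological minors.}
A graph $H$ is a \emph{topological minor} of $G$ if $G$ has a subgraph
isomorphic to a subdivision of $H$. This relation is transitive. Let $\Ch$ be
the class of graphs that do not have $K_h$ as a topological minor. Every
$H$-topological-minor-free graph lies in $\Ch$ for $h=|V(H)|$. Constants hidden
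in running times and kernel sizes depend only on $h$.

\paragraph{The problems.}
Let $\gamma(G)$ be the least size of a set that dominates $V(G)$. For connected
$G$, let $\gamma_c(G)$ be the least size of a connected set that dominates
$V(G)$. As in~\cite{FLST}, we extend $\gamma_c$ to all graphs by summing over
components. Given $G$ and a positive integer $k$, \DS\ asks whether
$\gamma(G)\le k$ and \CDS\ asks whether $\gamma_c(G)\le k$. Our kernel also
works under the convention that a disconnected graph is a no-instance of \CDS.

\subsection{Known Sparsity Bounds}

The following is the quantitative form of a theorem of Mader~\cite{Mader}.
See~\cite[Section~7.2]{Diestel} for the constant, whose value plays no role
here.

\begin{proposition}[\cite{BT,KS}]\label{prop:mader}
Every graph of average degree at least $d:=10h^2$ has $K_h$ as a topological
minor.
\end{proposition}

By repeatedly deleting a vertex of degree less than $d$, we see that a
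$p$-vertex graph in $\Ch$ has at most $dp$ edges and at most $2^dp$ nonempty
cliques.

\begin{lemma}[\cite{Langer,Kim}]\label{lem:count}
Let $G\in\Ch$ and $Y\subseteq V(G)$, and consider a family of pairwise disjoint
connected sets in $G-Y$. One can discard at most $d|Y|$ of them so that the
remaining sets $C$ satisfy $|N_Y(C)|<h$ and have at most $2^d|Y|$ distinct
nonempty neighbourhoods $N_Y(C)$.
\end{lemma}

\begin{proof}
Start with the edgeless graph $J$ on $Y$ and go through the family. If $N_Y(C)$
contains two vertices that are not yet adjacent in $J$, join one such pair and
discard $C$. Each edge of $J$ is realized in $G$ by a path through its own
discarded set. Thus $J$ is a topological minor of $G$, and $J\in\Ch$. It follows
that at most $d|Y|$ sets are discarded. For every other set $C$, the set
$N_Y(C)$ is a clique of $J$, which gives both bounds.
\end{proof}

\subsection{Connecting a Dominating Set}

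\begin{lemma}[\cite{DM}]\label{lem:connect}
Every dominating set $A$ of a connected graph is contained in a connected set of
fewer than $3|A|$ vertices.
\end{lemma}

\begin{proof}
Start with $S=A$. While $S$ is not connected, assign each vertex of the graph to
a component of $S$ that dominates it. Some edge has its ends assigned to
different components, and adding these ends to $S$ lowers the number of
components. This happens at most $|A|-1$ times.
\end{proof}

\section{Balls and Lilies}\label{sec:lily}

From now on we put
\[
r=3h \qquad\text{and}\qquad R=r+3 .
\]
For $Y\subseteq V(G)$ and $v\notin Y$, the \emph{ball} $B^Y_j(v)$ is the set of
vertices at distance at most $j$ from $v$ \emph{in the graph $G-Y$}. We write
$B_j(v)$ when $Y$ is clear.

\begin{definition}
Let $Y\subseteq V(G)$ and $w\notin Y$.
\begin{itemize}
\item The \emph{root set} of $w$ is $A(w)=N_Y(B_{r+2}(w))$.
\item The vertex $w$ is \emph{covered} if every vertex of $B_{r+2}(w)$ has a
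neighbour in $Y$, that is, if $A(w)$ dominates $B_{r+2}(w)$.
\item The \emph{profile} of $w$ is the set of all pairs $(j,N_Y(K))$ such that
$K\subseteq B_r(w)$ is connected and $|K|\le j\le r$.
\end{itemize}
\end{definition}

\begin{definition}[Lily]
A \emph{lily} in $G$ consists of a set $Y\subseteq V(G)$ and covered vertices
$w_0,\dots,w_r\notin Y$ such that
\begin{itemize}
\item the balls $B_{r+2}(w_0),\dots,B_{r+2}(w_r)$ are pairwise disjoint;
\item all $w_i$ have the same root set $A$, and $|A|<h$;
\item all $w_i$ have the same profile.
\end{itemize}
\end{definition}

In the rest of this section $G\in\Ch$. We search for a lily in rounds, starting
with $Y=\emptyset$. One round does the following.

\begin{description}
\item[Step 1.] Choose an inclusion-wise maximal set $W\subseteq V(G)\setminus Y$
such that the balls $B_R(w)$, $w\in W$, are pairwise disjoint. If $Y$ and some
$r+1$ vertices of $W$ form a lily, return it and stop.

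\item[Step 2.] Set $Z=\emptyset$ and visit every vertex $v$ once. If
$v\notin Y\cup Z$ and the ball $B^{Y\cup Z}_{2R-1}(v)$ has at least $h$
neighbours in $Y$, pick $h$ of them. For each of these take a shortest path in
the ball from $v$ to a vertex adjacent to it. Add the vertices of the $h$ paths,
including $v$, to $Z$.

\item[Step 3.] Pass $Y'=Y\cup W\cup Z$ to the next round.
\end{description}

The next two lemmas say that $Y$ grows slowly, and that it nevertheless exhausts
the graph after a constant number of rounds. Put
\[
a=1+2Rhd+d+r\,2^{d+r2^h} \qquad\text{and}\qquad L=(h+1)^{2R}.
\]

\begin{lemma}\label{lem:growth}
If a round returns no lily, then $|Y'|\le a|Y|+\gamma(G)$.
\end{lemma}

\begin{proof}
The sets added to $Z$ in Step~2 are disjoint and connected. Each has at most
$2Rh$ vertices and at least $h$ neighbours in $Y$. By Lemma~\ref{lem:count}
there are at most $d|Y|$ of them, so $|Z|\le 2Rhd|Y|$.

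If $w\in W$ is not covered, then some $u\in B_{r+2}(w)$ has no neighbour in $Y$,
and so $N[u]\subseteq B_R(w)$. Hence every dominating set meets $B_R(w)$. As
these balls are disjoint, at most $\gamma(G)$ vertices of $W$ are not covered.

Now apply Lemma~\ref{lem:count} to the balls $B_{r+2}(w)$ of the covered
vertices $w\in W$. Their root sets are nonempty. With at most $d|Y|$ exceptions,
$A(w)$ is therefore one of at most $2^d|Y|$ sets, each of size less than $h$.
Each such root set allows at most $2^{r2^h}$ profiles. Since no lily was found,
at most $r$ of these vertices share both root set and profile. Thus
$|W|\le\gamma(G)+d|Y|+r\,2^{d+r2^h}|Y|$.
\end{proof}

\begin{lemma}\label{lem:progress}
If $L$ rounds return no lily, then $Y=V(G)$ after the last of them.
\end{lemma}

\begin{proof}
For $v\notin Y$ consider the vector $(p_0,\dots,p_{2R-1})$, where
\[
p_i=\min\bigl\{h,\ |N_Y(B^Y_i(v))|\bigr\}.
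\]
There are only $L$ possible vectors. It is therefore enough to show that if
$v\notin Y'$, then passing from $Y$ to $Y'$ strictly increases the vector of $v$
in the lexicographic order.

By the maximality of $W$, the ball $B^Y_R(v)$ meets $B^Y_R(w)$ for some
$w\in W$. Hence the distance from $v$ to $W\cup Z$ in $G-Y$ equals $j+1$ for
some $0\le j\le 2R-1$. For $i\le j$ the ball $B^Y_i(v)$ avoids $W\cup Z$, so it
equals $B^{Y'}_i(v)$, and $p_i$ does not decrease.

The ball $B^Y_j(v)$ has fewer than $h$ neighbours in $Y$. Indeed, it avoids $Z$,
so it is contained in the ball that was inspected when Step~2 visited $v$, and
$v$ was not added to $Z$. By the choice of $j$, the ball $B^Y_j(v)$ has a
further neighbour in $Y'\setminus Y$. So $p_j$ strictly increases.
\end{proof}

Together these give the main result of this section.

\begin{lemma}\label{lem:lily}
Let $c=a^L$. Given $G\in\Ch$, in time $\cO(n^2)$ we can either
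\begin{itemize}
\item find a lily in $G$; or
\item correctly conclude that $|V(G)|\le c\,\gamma(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
Run $L$ rounds. If no lily is returned, Lemmas~\ref{lem:growth}
and~\ref{lem:progress} give
\[
|V(G)|\le(1+a+\dots+a^{L-1})\,\gamma(G)\le c\,\gamma(G).
\]

It remains to bound the time. A round needs $\cO(n)$ breadth-first searches in a
graph with $\cO(n)$ edges, and the profiles of the vertices $w\in W$ with
$|A(w)|<h$. Brute force finds a profile in polynomial time. The following
recurrence, in the style of Dreyfus and Wagner~\cite{DW}, finds it in time
$\cO(n)$. For $v\in B_r(w)$ and $1\le j\le r$, let $\mathcal S_j(v)$ be the
family of sets $N_Y(K)\subseteq A(w)$, where $K\subseteq B_r(w)$ is connected,
$v\in K$ and $|K|\le j$. Cutting a spanning tree of $K$ at an edge incident with
$v$ shows that $\mathcal S_j(v)$ consists of $N_Y(\{v\})$ and of all sets
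$S\cup S'$ with $S\in\mathcal S_i(v)$ and $S'\in\mathcal S_{j-i}(u)$, where
$1\le i<j$ and $u\in B_r(w)$ is adjacent to $v$.
\end{proof}

\section{Kernelization Algorithm for \DS\ and \CDS}\label{sec:kernel}

The algorithm has one rule.

\begin{description}
\item[Irrelevant Vertex Rule:] Given a lily $(Y;w_0,\dots,w_r)$, delete $w_0$.
\end{description}

\begin{lemma}\label{lem:safe}
Let $(Y;w_0,\dots,w_r)$ be a lily in a connected graph $G$. Then $G-w_0$ is
connected, $\gamma(G-w_0)=\gamma(G)$ and $\gamma_c(G-w_0)=\gamma_c(G)$.
\end{lemma}

We first derive the kernel, and prove the lemma afterwards.

\begin{theorem}\label{thm:subgraph}
Given $G\in\Ch$, one can compute in time $\cO(n^3)$ an induced subgraph $G'$
with the same number of components as $G$, such that
\[
\gamma(G')=\gamma(G),\qquad \gamma_c(G')=\gamma_c(G),\qquad
|V(G')|\le c\,\gamma(G).
\]
Here $c=2^{2^{\cO(h\log h)}}$ is the constant of Lemma~\ref{lem:lily}.
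\end{theorem}

\begin{proof}
All these quantities add up over components, so we may assume that $G$ is
connected. As long as Lemma~\ref{lem:lily} finds a lily, apply the rule and call
Lemma~\ref{lem:lily} afresh on the smaller graph. This happens at most $n$
times. The graph stays in $\Ch$, and by Lemma~\ref{lem:safe} it stays connected
and keeps its values of $\gamma$ and $\gamma_c$. The final graph $G'$ satisfies
$|V(G')|\le c\,\gamma(G')=c\,\gamma(G)$.
\end{proof}

The theorem of Fomin et al.~\cite{FLST} follows.

\begin{theorem}\label{thm:kernel}
For every fixed graph $H$, both \DS\ and \CDS\ have linear kernels on
$H$-topological-minor-free graphs. More precisely, given such a graph $G$ and a
positive integer $k$, one can compute in time $\cO(n^3)$ an
$H$-topological-minor-free graph $G''$ with $\cO(k)$ vertices and edges such
that $(G,k)$ and $(G'',k)$ are equivalent for both problems.
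\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:subgraph} with $h=|V(H)|$. If $|V(G')|\le ck$, take
$G''=G'$. Otherwise $\gamma_c(G)\ge\gamma(G)>k$, so $(G,k)$ is a no-instance of
both problems. In this case let $G''$ consist of $k+1$ vertices of $G$ and no
edges, which is again a no-instance of both. In either case $G''$ is a subgraph
of $G$ on at most $ck$ vertices. Hence it is $H$-topological-minor-free and has
at most $dck$ edges.
\end{proof}

\subsection{Safety of the Irrelevant Vertex Rule: proof of Lemma~\ref{lem:safe}}

Let $A$ be the common root set of the lily, and put
\[
U=B_{r+1}(w_0)\cup\dots\cup B_{r+1}(w_r).
\]
Every vertex of $N[U]$ lies in $A$ or in some $B_{r+2}(w_i)$, and $A$ dominates
these balls. Thus
\begin{equation}\label{eq:U}
N[U]\subseteq N[A].
\end{equation}
The graph $G[A\cup B_{r+2}(w_1)]$ is connected, because each vertex of $A$ has a
neighbour in the ball, and it is dominated by $A$. Lemma~\ref{lem:connect},
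applied to this graph, gives a connected set $A^*$ with
\[
A\subseteq A^*,\qquad |A^*|<3h=r,\qquad w_0\notin A^*.
\]

We treat the two problems together. A \emph{solution} means a dominating set in
the case of \DS\ and a connected dominating set in the case of \CDS.

\begin{claim}\label{cl:few}
Let $F\in\{G,\,G-w_0\}$ be connected, and let $D$ be a minimum solution of $F$.
Then
\begin{itemize}
\item[(a)] $|D\cap U|<r$; and
\item[(b)] $D\cap Y$ dominates $B_r(w_0)$ in $G$.
\end{itemize}
\end{claim}

\begin{proof}
(a) We may assume that $D\cap U\ne\emptyset$. Let
$D'=(D\setminus U)\cup A^*$, which is a subset of $V(F)$. By~\eqref{eq:U},
whatever $D\cap U$ dominates is dominated by $A$, so $D'$ dominates $V(F)$. If
$D$ is connected, then every component of $G[D\setminus U]$ contains a vertex of
$N[U]$. By~\eqref{eq:U} this vertex lies in the connected set $A^*$ or has a
neighbour in it, so $D'$ is connected as well. Thus $D'$ is a solution of $F$,
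and the minimality of $D$ gives $|D\cap U|\le|A^*|<r$.

(b) By (a), $D$ misses $B_{r+1}(w_i)$ for some $i\in\{1,\dots,r\}$. The vertices
of $B_r(w_i)$ belong to $F$, and their closed neighbourhoods lie in
$B_{r+1}(w_i)\cup Y$. So each of them has a neighbour in $D\cap Y$. Now let
$u\in B_r(w_0)$. The pair $(1,N_Y(\{u\}))$ is in the profile of $w_0$, and hence
in that of $w_i$. This means that some vertex of $B_r(w_i)$ has exactly the same
neighbours in $Y$ as $u$. Therefore $u$ has a neighbour in $D\cap Y$.
\end{proof}

\begin{claim}\label{cl:avoid}
Some minimum solution of $G$ avoids $w_0$.
\end{claim}

\begin{proof}
Let $D$ be a minimum solution of $G$ with $w_0\in D$, and let $K$ be the vertex
set of the component of $G[D\setminus Y]$ that contains $w_0$. If $|K|\ge r$,
then $K$ has a connected subset of exactly $r$ vertices that contains $w_0$.
This subset lies in $B_{r-1}(w_0)\subseteq U$, contrary to
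Claim~\ref{cl:few}(a). So $|K|<r$, and consequently
\begin{equation}\label{eq:K}
N[K]\subseteq B_r(w_0)\cup N_Y(K).
\end{equation}
Since $w_0$ and $w_1$ have the same profile, there is a connected set
$K'\subseteq B_r(w_1)$ with $|K'|\le|K|$ and $N_Y(K')=N_Y(K)$. The set
$D'=(D\setminus K)\cup K'$ avoids $w_0$ and is no larger than $D$. We check that
it is a solution.

The set $D'$ contains $D\cap Y$, which dominates $B_r(w_0)$ by
Claim~\ref{cl:few}(b). It also contains $K'$, which dominates $N_Y(K)$.
By~\eqref{eq:K}, $D'$ dominates $N[K]$, and hence all of $V(G)$. If $D$ is
connected, then every component of $G[D\setminus K]$ contains a vertex with a
neighbour in $K$. By the choice of $K$ this vertex is in $Y$, so it lies in
$N_Y(K)=N_Y(K')$. Every such component is thus attached to the connected set
$K'$, and $D'$ is connected.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:safe}]
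The solution given by Claim~\ref{cl:avoid} is also a solution of $G-w_0$. In the
case of \CDS\ this shows that $G-w_0$ is dominated by a connected set, so it is
connected. It also gives $\gamma(G-w_0)\le\gamma(G)$ and
$\gamma_c(G-w_0)\le\gamma_c(G)$. Conversely, by Claim~\ref{cl:few}(b) with
$F=G-w_0$, every minimum solution of $G-w_0$ dominates $w_0$ and is therefore a
solution of $G$. This gives the reverse inequalities.
\end{proof}

\section{Conclusions}\label{sec:concl}

One deletion rule gives linear kernels for both \DS\ and \CDS\ on graphs with an
excluded topological minor. The algorithm is explicit, which answers the
question at the end of~\cite{FLST}. Its output is a subgraph of its input, so it
is also a kernel on every subgraph-closed subclass, such as the $H$-minor-free
graphs. We close with two questions.
\begin{enumerate}
\item Our constant $c$ is doubly exponential in $h\log h$, mainly because of the
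number of rounds. Can it be made singly exponential in a polynomial of $h$?
\item We delete one vertex at a time and then start the search again. Can the
deletions be batched so that the kernel runs in linear time?
\end{enumerate}

\end{document}
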